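\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Fp}{F^2_{pot}}
\newcommand{\Fs}{F^2_{sol}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short proof of the periodic approximation of the effective conductivity of ergodic media.\protect\footnotetext{AMS {\it Subject Classification}. Primary 35B27, 74Q20; secondary 37A30.}\protect\footnotetext{{\it Key words and phrases}. Stochastic homogenization, periodization, Weyl decomposition.}}
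\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a bounded, uniformly elliptic, stationary and ergodic matrix field, and let $A^N$ be the periodic extension of its restriction to a cube of side $N$. Owhadi showed that the effective conductivities satisfy
$$\lim_{N\to\infty}\sigma(A^N,\eta)=\sigma(A,\mu)\qquad\text{almost surely,}$$
as a consequence of the convergence of the periodic Weyl decompositions to the ergodic one. We give a short proof of both statements, the same on $\R^d$ and on $\Z^d$, with no symmetry assumption on $A$. On the range of the Laplacian, which is dense among fields of mean zero, the projection onto potential fields is given by the local formula $\Delta u\mapsto\nabla\Div u$, and a local formula commutes with periodization away from the faces of the cube. The only results quoted are the ergodic theorem and the Lax--Milgram lemma.
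\end{abstract}

\tableofcontents

\section{Introduction}
On large scales, an elliptic operator with stationary ergodic coefficients behaves like one with constant coefficients. This has been known since the work of Kozlov \cite{Ko80} and of Papanicolaou and Varadhan \cite{PV79}. The limiting matrix, the effective conductivity, is defined through an equation on the probability space. To compute it, one usually extends a large cubic sample periodically and solves the corresponding equation on a torus.

The almost sure convergence of this procedure was proved by Caputo and Ioffe \cite{CI03} for independent conductances, and by Owhadi \cite{Ow03} and by Bourgeat and Piatnitski \cite{BP04} for ergodic media; see also the periodic localization principle of \cite{JKO94}. Rates are known under quantitative mixing assumptions \cite{GNO15,GO15}, and we do not discuss them. The main theorem of \cite{Ow03} involves no conductivity at all. It says that a stationary field is potential (solenoidal) with mean zero exactly when its periodizations are asymptotically so, in the strong $L^2$ sense.

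The proofs known to us follow three routes.
\begin{itemize}
\item One writes the fields as derivatives of scalar and skew-symmetric potentials, and cuts the potentials off near the faces of the cube. The error is controlled by their sublinear growth. In \cite{Ow03} this is done with Poincar\'e inequalities on a chain of small cubes, and the conductivities are then reached through primal, dual and non-symmetric variational formulae. Rellich's theorem gives sublinearity more quickly, as in \cite[Lemma 2]{BFO18}. A recent approximation lemma resting on sublinearity is \cite[Lemma 3.18]{ABK26}.
\item One applies the almost sure homogenization theorem to the rescaled cell problem \cite{BP04}. The deduction is brief, but the work is then done by the homogenization theorem, which needs the weak convergence of rescaled fields together with the div-curl lemma or a two-scale expansion \cite{JKO94,AK22}.
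\item For symmetric coefficients, one places the periodic energy between the Neumann and Dirichlet energies, applies the subadditive ergodic theorem, and shows that the two limits coincide; see \cite{DM86,AKM19} for these energies.
\end{itemize}

Our aim is to show that none of this machinery is needed. Let $\Gamma$ be the orthogonal projection onto potential fields of mean zero. It is a nonlocal operator, but
\begin{equation}\label{idea}
\Gamma\Delta u=\nabla\Div u ,
\end{equation}
on the probability space and on every torus alike. If $u$ is a local average of a bounded field $g$, then $\Delta u$ and $\nabla \Div u$ are local averages of $g$ too, and periodizing $g$ changes them only in a boundary layer of fixed width (Lemma \ref{local}). These fields $\Delta u$ and the constants span a dense subspace (Lemma \ref{dense}). Hence $\Gamma$ asymptotically commutes with periodization (Proposition \ref{comm}), and the main theorem of \cite{Ow03} follows (Theorem \ref{main}). The solenoidal statement is obtained from the potential one by subtraction. One energy inequality (Theorem \ref{cond}) then yields all three conductivity theorems of \cite{Ow03}. The argument uses no cut-off function, no sublinearity, no Poincar\'e inequality, no compactness and no duality. The ergodic theorem is needed only along the cubes $[0,N)^d$.

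Several ingredients have precedents. The closest is the ``first strategy'' of \cite{Ow03}, carried out there on $\Z^d$, in which a field is approximated by derivatives of stationary potentials before the cut-off and the Poincar\'e inequality are applied. Approximation by gradients of bounded functions is a standard way to prove sublinearity in the random conductance model \cite{ADS15,DS16}. It goes back to the use of coboundaries in F.~Riesz's proof of the mean ergodic theorem (see \cite[Chapter 1]{Kr85}), on which Lemma \ref{dense} is modelled. Comparing a projection with its finite-volume versions through local operators is also the idea of L\"uck's approximation theorem \cite{Lu94}. The identity \eqref{idea} is classical Hodge theory, and the energy inequality is a form of C\'ea's lemma \cite{Ce64}. Our contribution is to use \eqref{idea} on both spaces at once, in place of any construction at the boundary.

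\section{General set up}
\subsection{The ergodic space}
Let $d\ge1$. In the \emph{continuous case} $G=\R^d$, $dx$ is Lebesgue measure and $N$ is a positive real number. In the \emph{discrete case} $G=\Z^d$, $dx$ is counting measure and $N$ is a positive integer. Put $Q_N=[0,N)^d\cap G$.

An \emph{ergodic space} is a probability space $(X,\mu)$ with a jointly measurable, measure preserving action $(\tau_x)_{x\in G}$ whose invariant sets have measure $0$ or $1$. We write $\av f$ for the mean of $f$, $\|f\|=\av{|f|^2}^{1/2}$, and $\LL^2(X,\mu)=L^2(\mu)^d$. The \emph{realizations} of $f$ are the functions $x\mapsto f(x,\eta)=f(\tau_{-x}\eta)$. By Fubini's theorem, almost every realization of $f\in L^2(\mu)$ is locally square integrable, and $f=0$ in $L^2(\mu)$ if and only if almost every realization vanishes almost everywhere.

The torus $T^d_N=G/N\Z^d$, with its uniform probability and the action $\tau_xy=y-x$, is itself an ergodic space. Everything said about $X$ therefore applies to it, and we denote its mean and norm by $\av\cdot_N$ and $\|\cdot\|_N$.

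The \emph{periodization} $\Pi_Nf$ is the function on $T^d_N$ which equals $f(\cdot,\eta)$ on $Q_N$. We omit its dependence on $\eta$. The map $\Pi_N$ is linear, respects products and fixes constants. The multiparameter ergodic theorem (\cite[Chapter 6]{Kr85}, \cite[Theorem 7.2]{JKO94}) states that $N^{-d}\int_{Q_N}f(x,\eta)\,dx\to\av f$ almost surely as $N\to\infty$, for each $f\in L^1(\mu)$. Thus for each square integrable function or field $f$,
\begin{equation}\label{erg}
\av{\Pi_Nf}_N\to\av f\qquad\text{and}\qquad\|\Pi_Nf\|_N\to\|f\|\qquad\text{almost surely.}
\end{equation}

\subsection{Derivatives and local averages}
In the continuous case let $\nabla_i=\partial_i$ and $\nabla_i^*=-\partial_i$. In the discrete case let $\nabla_if(x)=f(x+e_i)-f(x)$ and $\nabla^*_if(x)=f(x-e_i)-f(x)$. For a vector field $u$ and a matrix field $H$ put
\begin{gather*}
\Div u=-\sum_j\nabla_j^*u_j,\qquad(\Div H)_i=-\sum_j\nabla_j^*H_{ij},\\
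(\Curl u)_{ij}=\nabla_ju_i-\nabla_iu_j,\qquad\Delta=-\sum_j\nabla_j^*\nabla_j .
\end{gather*}
All the $\nabla_i$ and $\nabla_j^*$ commute. Hence $\Curl\nabla f=0$, $\Div\Div H=0$ for skew-symmetric $H$, and
\begin{equation}\label{hodge}
\Delta u=\nabla\Div u+\Div\Curl u .
\end{equation}
These operators act on functions on $X$ through their realizations.

A \emph{kernel} is a compactly supported function $\rho$ on $G$, smooth in the continuous case. For $f\in L^2(\mu)$ let
$$(\rho*f)(\eta)=\int_G\rho(y)f(\tau_y\eta)\,dy ,$$
and similarly for fields and matrix-valued kernels. The realizations of $\rho*f$ are the usual convolutions $\rho*f(\cdot,\eta)$, so derivatives fall on the kernel: $\nabla_i(\rho*f)=(\nabla_i\rho)*f$, and likewise for $\nabla_i^*$. By the invariance of $\mu$, we have $\av{\rho*f}=\av f\int\rho$, and $f\mapsto\rho*f$ is bounded on $L^2(\mu)$ with adjoint $f\mapsto\rho^\vee*f$, where $\rho^\vee(x)=\rho(-x)$.

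\subsection{Weyl decomposition}
In the continuous case, $\Fp$ (resp.\ $\Fs$) consists of the fields in $\LL^2(X,\mu)$ of mean zero whose realizations almost surely have zero curl (resp.\ zero divergence) as distributions. These spaces are closed, because convergence in $\LL^2(X,\mu)$ implies that, along a subsequence, almost all realizations converge in $L^2_{loc}$.

In the discrete case, $\Fp$ is the closure of $\{\nabla f:f\in L^2(\mu)\}$, and $\Fs$ is the closure of the set of fields $\Div H$ with $H$ skew-symmetric and square integrable. Difference operators are bounded, so here too these fields have mean zero, and zero curl (resp.\ zero divergence).

For $X=T^d_N$ we write $\Fp(T^d_N)$ and $\Fs(T^d_N)$. In the continuous case, Fourier series show that these are the closures of the gradients of smooth periodic functions and of the smooth periodic divergence free fields of mean zero.

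Weyl's decomposition is the orthogonal sum
\begin{equation}\label{weyl}
\LL^2(X,\mu)=\Fp\oplus\Fs\oplus\R^d,\qquad\xi=\xi_{pot}+\xi_{sol}+\av\xi .
\end{equation}
It is classical \cite[Lemma 7.3]{JKO94}, but it also drops out of our argument, in both cases (subsection \ref{pfweyl}). We write $\Gamma\xi=\xi_{pot}$, and $\Gamma_N$ for the same projection on $T^d_N$.

For every kernel $\rho$ and every $g\in\LL^2(X,\mu)$,
\begin{equation}\label{member}
\nabla\Div(\rho*g)\in\Fp,\qquad\Div\Curl(\rho*g)\in\Fs .
\end{equation}
In the discrete case this holds by definition. In the continuous case the first field has zero curl, the second has zero divergence, and both have mean zero because derivatives of $\rho$ have integral zero.

\begin{Remark}
In \cite{Ow03} the discrete $\Div H$ is written with forward differences, whereas the orthogonality in \eqref{weyl} requires backward ones. For example, on $T^2_3$ the gradient of $1_{\{0\}}$ is not orthogonal to $(\nabla_2h,-\nabla_1h)$ for $h=1_{\{e_1\}}$. Theorem \ref{main} holds with either definition of $\Fs$, since our proof is unchanged when $\nabla_i$ and $\nabla_i^*$ are exchanged.
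\end{Remark}

\section{Main result}
\subsection{Almost sure continuity of Weyl's decomposition}
Following \cite{Ow03}, let $\lim_N\Fp(T^d_N)$ be the set of $\xi\in\LL^2(X,\mu)$ for which the $\|\cdot\|_N$-distance from $\Pi_N\xi$ to $\Fp(T^d_N)$ tends to $0$ almost surely. Define $\lim_N\Fs(T^d_N)$ in the same way. The next two statements are Theorem 3.1 and Proposition 3.2 of \cite{Ow03}. Recall that $N$ is a real parameter in the continuous case.

\begin{Theorem}\label{main}
In both the continuous and the discrete case,
$$\lim_{N\to\infty}\Fp(T^d_N)=\Fp\qquad\text{and}\qquad\lim_{N\to\infty}\Fs(T^d_N)=\Fs .$$
\end{Theorem}

\begin{Proposition}\label{comm}
For every $\xi\in\LL^2(X,\mu)$, almost surely as $N\to\infty$,
$$\|(\Pi_N\xi)_{pot}-\Pi_N(\xi_{pot})\|_N\to0\qquad\text{and}\qquad\|(\Pi_N\xi)_{sol}-\Pi_N(\xi_{sol})\|_N\to0 .$$
\end{Proposition}

The first difference is the commutator
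$$C_N\xi=\Gamma_N\Pi_N\xi-\Pi_N\Gamma\xi ,$$
which is linear in $\xi$ and vanishes on constants. Call a field \emph{elementary} if it has the form $(\Delta\rho)*g$, with $\rho$ a kernel and $g:X\to\R^d$ bounded and measurable. The proposition rests on two lemmas, proved in section \ref{proofs}.

\begin{Lemma}\label{dense}
The constants and the elementary fields span a dense subspace of $\LL^2(X,\mu)$.
\end{Lemma}

\begin{Lemma}\label{local}
If $\xi$ is elementary, there is a constant $c$ such that, almost surely, $\|C_N\xi\|_N\le cN^{-1/2}$ for all $N$.
\end{Lemma}

\subsubsection{Proof of Proposition \ref{comm}}
Choose $\xi_n\to\xi$ in the subspace of Lemma \ref{dense}. Since $\Gamma_N$ is a contraction,
$$\|C_N\xi\|_N\le\|C_N\xi_n\|_N+\|\Pi_N(\xi-\xi_n)\|_N+\|\Pi_N\Gamma(\xi-\xi_n)\|_N .$$
Apply Lemma \ref{local} to the first term and \eqref{erg} to the other two. Outside a countable union of null sets we get
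$$\limsup_{N\to\infty}\|C_N\xi\|_N\le2\|\xi-\xi_n\|\qquad\text{for every }n .$$
This proves the first limit. The second follows from it and \eqref{erg}, because
\begin{equation*}
(\Pi_N\xi)_{sol}-\Pi_N(\xi_{sol})=-C_N\xi+\av\xi-\av{\Pi_N\xi}_N .\tag*{$\square$}
\end{equation*}

\subsubsection{Proof of Theorem \ref{main}}
The distance from $\Pi_N\xi$ to $\Fp(T^d_N)$ is $\|\Pi_N\xi-(\Pi_N\xi)_{pot}\|_N$. By Proposition \ref{comm} and \eqref{erg} it converges almost surely to $\|\xi-\xi_{pot}\|$, which is zero if and only if $\xi\in\Fp$. The same holds with $sol$ in place of $pot$.\qed

\subsection{Periodic approximation of variational functionals}
We also recover \cite[Theorem 3.8]{Ow03}, by the argument given there. It is not used in the sequel.

Let $F=(\Fp)^m\times(\Fs)^p$ and let $F_N$ be the same product on $T^d_N$. Let $\Phi\ge0$ be a measurable function on $X\times(\R^d)^{m+p}$ such that $\Phi(\cdot,z(\cdot))\in L^1(\mu)$ for all $z\in F$. Put
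$$\Psi_N(w)=N^{-d}\int_{Q_N}\Phi(\tau_{-x}\eta,w(x))\,dx .$$
Call $\Phi$ \emph{admissible} if $h\circ\Psi_N$ is uniformly upper semi-continuous for some continuous strictly increasing $h:\R^+\to\R^+$. We use this in the following form: almost surely, $\|w_N-w_N'\|_N\to0$ implies $\limsup_N\big(h(\Psi_N(w_N))-h(\Psi_N(w'_N))\big)\le0$.

\begin{Corollary}
For admissible $\Phi$, almost surely
$$\limsup_{N\to\infty}\ \inf_{w\in F_N}\Psi_N(w)\le\inf_{z\in F}\av{\Phi(\cdot,z)} .$$
\end{Corollary}
\begin{proof}
Fix $z\in F$. Almost surely, $\Psi_N(\Pi_Nz)\to\av{\Phi(\cdot,z)}$ by the ergodic theorem, and Theorem \ref{main} gives $w_N\in F_N$ with $\|w_N-\Pi_Nz\|_N\to0$. Hence $\limsup_N\Psi_N(w_N)\le\av{\Phi(\cdot,z)}$. Let $z$ run through a minimizing sequence.
\end{proof}

\section{Application}
\subsection{General elliptic operator}
\subsubsection{The ergodic medium and its periodization}
In either case, let $A$ be a measurable $d\times d$ matrix on $X$, not necessarily symmetric. Assume that for some $\nu_1,\nu_2>0$, almost surely,
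\begin{equation}\label{ell}
l\cdot Al\ge\nu_1|l|^2,\qquad|Al|\le\nu_2|l|\qquad\text{for all }l\in\R^d .
\end{equation}
By the Lax--Milgram lemma, a bounded coercive operator on a Hilbert space is invertible. Applied to $v\mapsto\Gamma(Av)$ on $\Fp$, it shows that for each $l\in\R^d$ there is a unique $v_l$ with
\begin{equation}\label{cell}
v_l\in\Fp,\qquad\Gamma\big(A(l+v_l)\big)=0 .
\end{equation}
It is linear in $l$, and the effective conductivity is the matrix given by
$$\sigma(A,\mu)\,l=\av{A(l+v_l)} .$$
Almost surely, $A^N=\Pi_NA$ satisfies \eqref{ell} on $T^d_N$ for all $N$. The same definitions on the torus give $v_l^N\in\Fp(T^d_N)$ and $\sigma(A^N,\eta)\,l=\av{A^N(l+v^N_l)}_N$.

\subsubsection{The main theorem}
\begin{Theorem}\label{cond}
Under \eqref{ell}, almost surely $\|v_l^N-\Pi_Nv_l\|_N\to0$ for all $l\in\R^d$, and
$$\lim_{N\to\infty}\sigma(A^N,\eta)=\sigma(A,\mu).$$
\end{Theorem}

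\subsubsection{Proof}
By linearity we may fix $l$. Put
$$j=A(l+v_l),\qquad j^N=A^N(l+v_l^N),\qquad r=v_l^N-\Pi_Nv_l ,$$
so that $A^Nr=j^N-\Pi_Nj$. By \eqref{cell} we have $\Gamma v_l=v_l$ and $\Gamma j=0$, and likewise $\Gamma_Nv_l^N=v_l^N$ and $\Gamma_Nj^N=0$. Therefore
$$r-\Gamma_Nr=C_Nv_l,\qquad\Gamma_N(A^Nr)=-C_Nj .$$
Since $\Gamma_N$ is self-adjoint,
\begin{align*}
\nu_1\|r\|_N^2\le\av{r\cdot A^Nr}_N&=\av{(r-\Gamma_Nr)\cdot A^Nr}_N+\av{r\cdot\Gamma_N(A^Nr)}_N\\
&\le\big(\nu_2\|C_Nv_l\|_N+\|C_Nj\|_N\big)\|r\|_N .
\end{align*}
By Proposition \ref{comm}, $\|r\|_N\to0$ almost surely. Hence, by \eqref{erg},
\begin{equation*}
\sigma(A^N,\eta)\,l=\av{\Pi_Nj}_N+\av{A^Nr}_N\longrightarrow\av j=\sigma(A,\mu)\,l .\tag*{$\square$}
\end{equation*}

It remains to match our definition of $\sigma$ with those of \cite{Ow03}. Since $A(l+v_l)$ is orthogonal to $\Fp$, on any ergodic space we have
\begin{equation}\label{energy}
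k\cdot\sigma(A,\mu)\,l=\av{(k+v_k)\cdot A(l+v_l)},\qquad k,l\in\R^d .
\end{equation}

\subsection{Symmetric continuous operator}
If $A$ is symmetric, then $\sigma(A,\mu)$ is symmetric by \eqref{energy}, and for $w\in\Fp$
$$\av{(l+v_l+w)\cdot A(l+v_l+w)}=l\cdot\sigma(A,\mu)\,l+\av{w\cdot Aw}.$$
Hence
\begin{equation}\label{var}
l\cdot\sigma(A,\mu)\,l=\inf_{v\in\Fp}\av{(l+v)\cdot A(l+v)} .
\end{equation}
The same holds on $T^d_N$, where by density $v$ may be restricted to gradients of smooth periodic functions. These are the definitions used in \cite{Ow03}, so Theorem \ref{cond} contains \cite[Theorem 4.1]{Ow03}.

\subsection{Non symmetric continuous operator}
Let $A=a+E$, with $a$ constant, symmetric and positive definite, and $E$ bounded and skew-symmetric. Then \eqref{ell} holds and $A^N=a+E^N$, where $E^N=\Pi_NE$. The conductivities $\sigma(a,E,\mu)$ and $\sigma(a,E^N,\eta)$ of \cite{Ow03} are the mean fluxes defined above. By \eqref{energy},
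$$l\cdot\sigma(a,E,\mu)\,l=l\cdot al+\av{v_l\cdot av_l},$$
and similarly on the torus. So the effective diffusivity $D$, whose quadratic form is twice the right-hand side, is twice the symmetric part of $\sigma$. Theorem \ref{cond} now gives \cite[Theorem 4.2]{Ow03}: almost surely,
$$\sigma(a,E^N,\eta)\to\sigma(a,E,\mu)\qquad\text{and}\qquad D(a,E^N,\eta)\to D(a,E,\mu).$$

\subsection{Discrete operator}
Consider the walk on $\Z^d$ which crosses the edge $\{x,x+e_i\}$ at rate $\omega_i(x,\eta)$, where the $\omega_i$ are bounded away from $0$ and $\infty$. Take $A=\operatorname{diag}(\omega_1,\dots,\omega_d)$. The derivation of \eqref{var} applies unchanged and gives
$$l\cdot\sigma(A,\mu)\,l=\inf_{f\in L^2(\mu)}\sum_{i=1}^d\av{\omega_i(l_i+\nabla_if)^2},$$
with the same formula on $T^d_N$ for the periodized rates. Thus Theorem \ref{cond} contains \cite[Theorem 4.6]{Ow03}.

\section{Proofs}\label{proofs}
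\subsection{Proof of Lemma \ref{dense}}
Let $\xi$ be orthogonal to the constants and to the elementary fields. Bounded fields are dense, so $\xi$ is orthogonal to $(\Delta\kappa)*g$ for every kernel $\kappa$ and every $g\in\LL^2(X,\mu)$. Take $g=\xi$ and $\kappa=\rho^\vee*\rho$, where $\rho$ is any kernel. Since $\nabla_i^*(\rho^\vee)=(\nabla_i\rho)^\vee$, we have $\Delta\kappa=-\sum_i(\nabla_i\rho)^\vee*\nabla_i\rho$, and so
$$0=\av{\xi\cdot((\Delta\kappa)*\xi)}=-\sum_{i=1}^d\|(\nabla_i\rho)*\xi\|^2 .$$
Thus almost every realization of $\rho*\xi$ has zero gradient, and is constant. By \eqref{erg} the constant is $\av{\rho*\xi}=\av\xi\int\rho=0$. Now take $\rho=1_{\{0\}}$ in the discrete case, and let $\rho$ run through a sequence of mollifiers in the continuous case. Almost every realization of $\xi$ then vanishes almost everywhere, so $\xi=0$.\qed

\subsection{Proof of the decomposition \eqref{weyl}}\label{pfweyl}
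Let $V\subset\Fp$ and $W\subset\Fs$ be the closed spans of the two families of fields in \eqref{member}. By \eqref{hodge} and Lemma \ref{dense}, $V+W+\R^d$ is dense. Let $p\in\Fs$ and $v\in\Fp$. Passing to the adjoint convolutions, and using $\Div p=0$ and $\Curl v=0$, we find
\begin{align*}
\av{p\cdot\nabla\Div(\rho*g)}&=\av{g\cdot\nabla\Div(\rho^\vee*p)}=0,\\
\av{v\cdot\Div\Curl(\rho*g)}&=\av{g\cdot\Div\Curl(\rho^\vee*v)}=0 .
\end{align*}
So $\Fs\perp V$ and $\Fp\perp W$. In particular $V$, $W$ and $\R^d$ are mutually orthogonal, whence $\LL^2(X,\mu)=V\oplus W\oplus\R^d$. The space $\Fp$ contains $V$ and is orthogonal to $W\oplus\R^d$, so it equals $V$. Likewise $\Fs=W$.\qed

\subsection{Proof of Lemma \ref{local}}
Let $\xi=(\Delta\rho)*g$ with $g$ bounded. Let $K$ be the matrix kernel $K_{ij}=-\nabla_i\nabla_j^*\rho$, so that $K*g=\nabla\Div(\rho*g)$. Applying \eqref{hodge} and \eqref{member} first on $X$ and then on $T^d_N$, we obtain
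\begin{equation}\label{both}
\Gamma\big((\Delta\rho)*g\big)=K*g,\qquad\Gamma_N\big((\Delta\rho)*\Pi_Ng\big)=K*\Pi_Ng .
\end{equation}
For $k=\Delta\rho$ or $k=K$ put $\delta_N(k)=\Pi_N(k*g)-k*\Pi_Ng$. Then \eqref{both} gives
$$C_N\xi=\Gamma_N\,\delta_N(\Delta\rho)-\delta_N(K).$$
Choose an integer $R$ such that both kernels are supported in $[-R,R]^d$. The functions $g(\cdot,\eta)$ and $\Pi_Ng$ agree on $Q_N$, so $\delta_N(k)$ vanishes on $Q_N\cap[R,N-R)^d$. The rest of $Q_N$ has measure at most $2dRN^{d-1}$, and there $|\delta_N(k)|\le2\|k\|_{L^1}\sup|g|$. Consequently
\begin{equation*}
\|C_N\xi\|_N\le2\big(\|\Delta\rho\|_{L^1}+\|K\|_{L^1}\big)\,\sup|g|\;\Big(\frac{2dR}{N}\Big)^{1/2}.\tag*{$\square$}
\end{equation*}

\end{document}
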